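\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\ee}{\mathbf e}
\newcommand{\xx}{\mathbf x}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\newcommand{\sumsf}{\sideset{}{^*}\sum}
\DeclareMathOperator*{\Res}{Res}
\title[The first moment of Hecke $L$-functions of higher order]{A secondary term in the first moment of Hecke $L$-functions of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M41, 11R42, 11L05, 11F30}
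\keywords{Hecke $L$-functions, power residue symbols, Gauss sums, metaplectic Eisenstein series, double Dirichlet series}
\begin{document}

\begin{abstract}
Let $K$ be a number field containing the $r$-th roots of unity, where
$r\ge4$. We evaluate the smoothed first moment of the $L$-functions of
$r$-th power residue symbols with squarefree radicand of norm about $X$.
The error is $O(X^{\theta_r+\eps})$, where
$\theta_r=\frac12+\frac{5r-3}{34r-9}<\frac{11}{17}$. For $r=4,5,6,7$ this
separates the expected secondary term of order $X^{1/2+1/r}$. For $k$-free
radicands with $3\le k\le r$, we obtain that term for every $r$, with
error $O(X^{1/2+\eps})$. The results are unconditional. The main tool is a
mean square bound for twisted generating series of Gauss sums, in which
the modulus of the twist has exponent less than one for every $r$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
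We consider the first moment of the Hecke $L$-functions of the Kummer
extensions $K(a^{1/r})/K$, ordered by the norm of $a$.
Friedberg, Hoffstein and Lieman~\cite{FHL} continued a double Dirichlet
series in which $a$ is unrestricted and the $L$-functions carry
correction factors. At the central point its polar lines give $w=1$ and
$w=1/2+1/r$. One therefore expects terms of orders $X$ and $X^{1/2+1/r}$
also when $a$ is squarefree. Diaconu~\cite[Conjecture~4.5]{Dia} made the
corresponding conjecture for the second moment, and de
Faveri~\cite{dF} recently proved its cubic case.

For the squarefree cubic family over $\mathbb Q(\sqrt{-3})$,
Luo~\cite{Luo} found the leading term of the first moment. David, de
Faveri, Dunn and Stucky~\cite{DDDS} obtained the error
$O(X^{5/6+\eps})$. Hamdar~\cite{Ham} reduced it to $O(X^{4/5+\eps})$,
which separates the term of order $X^{5/6}$. He also treated other points
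of the critical strip, and conjectured similar behaviour in higher order,
refining a conjecture of David and Meisner~\cite{DM}. For general $r$,
Diaconu, Ion, Pa\c{s}ol and Popa~\cite{DIPP} evaluated the twisted first
and second moments with a power saving, for squarefree and for $r$-th
power free radicands, over fields containing the $2r$-th roots of unity.
Under the generalized Riemann hypothesis, Hong~\cite{Hong3,Hong4}
obtained secondary terms for cubic and quartic Dirichlet characters over
$\mathbb Q$.

To our knowledge, the secondary term in the first moment of the
squarefree Hecke family has not been separated for any $r\ge4$. One
difficulty is that the approximate functional equation, combined with
square-root cancellation in each sum over the family, leaves an error
$X^{3/4+\eps}$. This exceeds the secondary term as soon as $r\ge4$.

\subsection{Main results}
Let $r\ge3$ and let $K$ contain the $r$-th roots of unity. Let $S$ be a
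finite set of places, containing the archimedean places and those above
$r$, such that the ring $\OO$ of $S$-integers is principal. Put
\[
 U=\OO^\times,\qquad K_S=\prod_{v\in S}K_v,\qquad
 \GG=K_S^\times/K_S^{\times r},\qquad I=(\OO\setminus\{0\})/U^r,
\]
and $|x|=\prod_{v\in S}|x|_v$. The group $\GG$ is finite,
$|a|=\#(\OO/a)$ for $a\in I$, and every nonzero ideal of $\OO$ has
$\iota=[U:U^r]$ generators in $I$. With the $r$-th power residue symbol,
define
\[
 L(s,a)=\frac1\iota\sum_{n\in I}\leg an|n|^{-s}.
\]
If $a$ is $r$-th power free, this is the $L$-function of the primitive
Kummer character of $a$ without its Euler factors at $S$. We write
$\zeta_S(s)=L(s,1)$.

Fix a function $\Phi:\GG\to\mathbb C$ with mean value $\Phi_0$, and
$W\in C_c^\infty(0,\infty)$ with Mellin transform $\widetilde W$. For
$2\le k\le r$ put
\[
 \mathcal M_k(s;X)=\sum_{\substack{a\in I\\ a\ k\text{-free}}}
 \Phi(a)L(s,a)W\Bigl(\frac{|a|}X\Bigr).
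\]
The families indexed by ideals in~\cite{FHL,BGL,DIPP} arise when $\Phi$
is the indicator of a set of representatives for $\GG/U$. In that case
$\iota\Phi_0=1$. For $\Re s>0$ define
\begin{equation}\label{eq:C}
 C_k(s)=\iota\Phi_0\,\frac{\Res_{w=1}\zeta_S(w)}{\zeta_S(k)}\,
 \zeta_S(rs)\prod_p
 \Bigl(1-\frac{|p|^{k-1}-1}{|p|^k-1}\,|p|^{-rs}\Bigr),
\end{equation}
where the product is over the nonzero prime ideals of $\OO$.

\begin{theorem}\label{main}
Let $r\ge4$ and
\[
 \theta_r=\frac12+\frac{5r-3}{34r-9}.
\]
Fix $s$ with $\Re s=1/2$ and $\eps>0$. If $r\le7$, then
$\theta_r<1/2+1/r$ and
\[
 \mathcal M_2(s;X)=C_2(s)\widetilde W(1)X
 +R_2(s)\widetilde W\bigl(1+\tfrac1r-s\bigr)X^{1+1/r-s}
 +O(X^{\theta_r+\eps}),
\]
where $R_2(s)$ is independent of $W$ and $X$. If $r\ge8$, the formula
holds without the second term.
\end{theorem}

The exponents for $r=4,5,6,7$ are $161/254$, $205/322$, $83/130$ and
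$293/458$. All four are less than $0.64$. When squares of primes are
allowed in the radicand, there is no restriction on $r$.

\begin{theorem}\label{kfree}
Let $3\le k\le r$, and fix $s$ with $\Re s=1/2$ and $\eps>0$. Then
\[
 \mathcal M_k(s;X)=C_k(s)\widetilde W(1)X
 +R_k(s)\widetilde W\bigl(1+\tfrac1r-s\bigr)X^{1+1/r-s}
 +O(X^{1/2+\eps}).
\]
\end{theorem}

The coefficient $R_k(s)$ is the residue defined in
Section~\ref{sec:residue}. We prove there that, if $\Phi_0\ne0$, it
vanishes only on a discrete subset of the critical line. We do not decide
whether $s=1/2$ belongs to that subset. The secondary term for squarefree
radicands and $r\ge8$ also remains open.

\begin{corollary}\label{quartic}
For $a\in\mathbb Z[i]$ with $a\equiv1\pmod{(1+i)^3}$, let $L(s,a)$ be the
$L$-function of the quartic symbol $(a/\cdot)$ without its Euler factor at
$1+i$. There is a constant $R$ such that
\[
 \sum_{a\equiv1\ ((1+i)^3)}\mu^2(a)L(\tfrac12,a)W\Bigl(\frac{Na}X\Bigr)
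 =C\widetilde W(1)X+R\widetilde W(\tfrac34)X^{3/4}+O(X^{161/254+\eps}),
\]
where $C=\frac\pi8\prod_{\mathfrak p\nmid2}
\bigl(1-N\mathfrak p^{-2}(N\mathfrak p+1)^{-1}\bigr)$.
\end{corollary}

\subsection{Main contributions and method of proof}
The first contribution is Proposition~\ref{prop:mean}, a mean square
bound for the generating series of Gauss sums twisted by a character
modulo $d$. The convexity bound from the functional equation of this
series involves a power of $|d|$ that grows with $r$. We use Bessel's
inequality for an Eisenstein series of level $d$ instead, and obtain an
exponent below one. The counting argument is the classical one for
Fourier coefficients of automorphic forms~\cite[Chapter~3]{Iw}. It is
followed by amplification in the manner of Friedlander and
Iwaniec~\cite{FI}, here with the Hecke relations at $r$-th powers of
primes. Mean square bounds over the index, without a varying modulus $d$,
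appear in~\cite{HB} for $r=3$ and in~\cite{DDHL} for $r=4$.

The second contribution is the treatment of the sieve. We write $a=fd^k$
by M\"obius inversion and apply the functional equation afterwards, so
that the modulus is $fd$ and not $fd^k$. Young~\cite{Young} exploited a
similar drop of the conductor in the quadratic case. For each size of $d$
we choose a different point at which to split the $L$-function. Small $d$
are treated by the mean square bound. For larger $d$ we also apply the
large sieve of Blomer, Goldmakher and Louvel~\cite{BGL}, with $d$ as one
of its two variables. We multiply throughout by a polynomial that
vanishes on the polar lines, so no main terms occur in these estimates.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects the functional equation, the identities
for Gauss sums and the large sieve. Section~\ref{sec:gauss} proves the
mean square bound. Section~\ref{sec:double} defines the double Dirichlet
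series and finds its residue at $w=1$. Section~\ref{sec:mobius} splits the
sieved sums into principal and dual parts, which are estimated in
Section~\ref{sec:bounds}. Section~\ref{sec:residue} concerns the secondary
residue, and Section~\ref{sec:proof} completes the proofs.

\section{Preliminaries}\label{sec:prelim}
\subsection{Residue symbols and \texorpdfstring{$L$}{L}-functions}
We use the $S$-integer formalism of Brubaker and Bump~\cite{BB}. Implied
constants may depend on $K,S,r$ and $\eps$. The values of $\eps$ and of a
large constant $A$ may change from line to line. We fix a generator of each
prime ideal of $\OO$. The letter $p$ denotes one of these generators, and
$d,q$ denote products of them. Unless stated otherwise, the other
arithmetic variables run over $I$. A star restricts a sum to squarefree
values.

The symbol $(a/b)$ is zero unless $a$ and $b$ are coprime. The reciprocity
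law is
\begin{equation}\label{eq:rec}
 \leg ab=\langle a,b\rangle\leg ba,
\end{equation}
where the bimultiplicative pairing $\langle\ ,\ \rangle$ on $\GG$ is a
product of Hilbert symbols at $S$. Since $\OO$ is principal, there is an
additive character $\ee$ of $K_S$ for which the lattice $\OO$ is
self-dual. We give $K_S/\OO$ volume one.

By the unit theorem, $\{x\in K_S^\times:|x|=1\}/U^r$ is compact. Thus,
up to $U^r$ and a fixed compact set, every element of $K_S^\times$ is a
positive real scalar at the archimedean places. It follows that there is
a compact set $\mathcal C\subset K_S$ with
\begin{equation}\label{eq:compact}
 \{x\in K_S^\times:|x|\le1\}\subset U^r\mathcal C,
\end{equation}
and that, for every compact $\mathcal C'\subset K_S$ and every
$y\in K_S^\times$,
\begin{equation}\label{eq:count}
 \#\{c\in\OO:cy\in\mathcal C'\}\ll_{\mathcal C'}1+|y|^{-1}.
\end{equation}

\begin{lemma}\label{lem:fe}
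Let $\vartheta$ be a character modulo $c$, not necessarily primitive, of
order dividing $r$. Let $\eta\in\widehat\GG$. The series
$\Lambda(s)=\sum_n\vartheta(n)\eta(n)|n|^{-s}$ is either zero or $\iota$
times a finite order Hecke $L$-function without its Euler factors at $S$
and $c$. For $\Re s<0$,
\[
 \Lambda(s)=\Upsilon(s,\eta)\,\eta(c)|c|^{-s}
 \sum_m\overline\eta(m)|m|^{s-1}
 \sum_{x\bmod c}\vartheta(x)\ee(mx/c).
\]
The factor $\Upsilon(s,\eta)$ depends only on $s$ and $\eta$. It is
holomorphic for $\Re s<1$, with polynomial growth in closed vertical
strips there.
\end{lemma}
\begin{proof}
The series vanishes unless $\vartheta\eta$ is trivial on $U$, and in that
case $\vartheta\eta$ defines a Hecke character. Take
$\phi\in C_c^\infty(K_S^\times)$ with $\widehat\phi(0)=0$, where
$\widehat\phi(y)=\int\phi(x)\ee(-xy)\dd x$. Poisson summation gives
\[
 \sum_{n\in\OO}\vartheta(n)\phi(tn)
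 =|ct|^{-1}\sum_{m\in\OO}\widehat\phi\Bigl(\frac m{ct}\Bigr)
 \sum_{x\bmod c}\vartheta(x)\ee(mx/c).
\]
Integrate against $\overline\eta(t)|t|^s$ over $K_S^\times/U^r$. The
integral is entire. Unfolding the left side for $\Re s>1$ and the right
side for $\Re s<0$ proves the formula, with
\[
 \Upsilon(s,\eta)=\int\widehat\phi(t)\eta(t)|t|^{1-s}\dd^\times t\Big/
 \int\phi(t)\overline\eta(t)|t|^s\dd^\times t.
\]
This is the product of Tate's local gamma factors at $S$~\cite{Tate},
which has the stated properties.
\end{proof}

\subsection{Gauss sums}
For $m,c\in I$ put $g(m,c)=\sum_{x\bmod c}(x/c)\,\ee(mx/c)$. We use the
following standard consequences of the Chinese Remainder Theorem and of
orthogonality. If $(b,c)=1$, then
\begin{equation}\label{eq:mult}
 g(m,bc)=\leg bc\leg cb g(m,b)g(m,c),\qquad
 g(mb,c)=\leg bc^{-1}g(m,c).
\end{equation}
Let $p\nmid m$ and $j\ge1$. Then $g(mp^i,p^j)=0$ unless $j=i+1$, or
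$j\le i$ and $r\mid j$. In the latter case its value is
$|p|^j(1-|p|^{-1})$. If $j=i+1$ and $r\nmid j$, its modulus is
$|p|^{i+1/2}$. Finally, $g(mp^r,p^{r+1})=|p|^rg(m,p)$. In particular,
\begin{equation}\label{eq:gsize}
 |g(m,b_0b_1)|\le|b_0|\,\mu^2(b_1)|b_1|^{1/2}
 \qquad\text{if } b_0\mid m^\infty\text{ and }(b_1,m)=1.
\end{equation}

\subsection{The large sieve}
Put $\Delta(Y,Z)=Y+Z+(YZ)^{2/3}$.

\begin{lemma}[{\cite[Theorem 1.3]{BGL}, \cite{GL}}]\label{lem:ls}
If $r\nmid j$ and $Y,Z\ge1$, then
\[
 \sumsf_{|a|\le Y}\Bigl|\sumsf_{|b|\le Z}\alpha_b\leg ab^j\Bigr|^2
 \ll(YZ)^\eps\Delta(Y,Z)\sumsf_{|b|\le Z}|\alpha_b|^2.
\]
The same bound holds with $(b/a)$ in place of $(a/b)$.
\end{lemma}

Here $(a/b)^j$ is the residue symbol of order $r'=r/(r,j)$, for a suitable
complex embedding of the $r'$-th roots of unity. The first reference covers
$r'\ge3$ and the second covers $r'=2$. They use characters indexed by
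ideals, and the character of the ideal $(a)$ is $(ua/\cdot)$ with $u$ in a
fixed finite set of units. Splitting the outer sum according to $u$ gives
the form above. The last assertion follows from \eqref{eq:rec} after
splitting $a$ into classes in $\GG$.

\section{The generating series of Gauss sums}\label{sec:gauss}
Let $d$ be squarefree, let $\chi$ be a character modulo $d$ of order
dividing $r$, and let $\eta\in\widehat\GG$. For $\Re\nu>2$ define
\[
 \psi(m,\chi\eta,\nu)=\sum_cg(m,c)\chi(c)\eta(c)|c|^{-\nu},\qquad
 \psi^*=(\nu-\nu_0)\psi,\qquad\nu_0=1+\frac1r.
\]
The continuation of such series goes back to Kubota~\cite{Kub} and to
Kazhdan and Patterson~\cite{KP}. The point of the next proposition is its
uniformity in $d$.

\begin{proposition}\label{prop:mean}
The function $\psi^*(m,\chi\eta,\nu)$ is holomorphic for $\Re\nu>1$. For
$M\ge1$ and $1+\eps\le\Re\nu\le3$,
\[
 \sum_{|m|\le M}|\psi^*(m,\chi\eta,\nu)|^2
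 \ll|\nu|^A|d|^\eps\bigl(M+|d|^{1-1/r}M^{1/r}\bigr).
\]
\end{proposition}

\subsection{Incomplete Eisenstein series}
Let $G=\mathrm{SL}_2(K_S)$ and $\Gamma=\mathrm{SL}_2(\OO)$. Let
$\Gamma_0(d)$ be the subgroup of $\Gamma$ with lower left entry divisible
by $d$. Write
\[
 n(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
 a(y)=\begin{pmatrix}y&0\\0&y^{-1}\end{pmatrix},\qquad
 \overline n(z)=\begin{pmatrix}1&0\\z&1\end{pmatrix},
\]
and $\Gamma_\infty=n(\OO)a(U^r)$. The bottom row
$v_\gamma=(c_\gamma,x_\gamma)$ identifies $\Gamma_\infty\backslash\Gamma$
with the coprime pairs modulo $U^r$.

At each place, let $\xx(g)$ be the lower left entry of $g$ if it is
nonzero, and the lower right entry otherwise. Kubota's
theorem~\cite{Kub} (see also~\cite{KP,BB}) states that
\[
 \sigma(g,g')=\bigl\langle\xx(gg')/\xx(g'),\ \xx(gg')/\xx(g)\bigr\rangle
\]
is a $2$-cocycle on $G$, and that
$\kappa(\gamma\gamma')=\kappa(\gamma)\kappa(\gamma')\sigma(\gamma,\gamma')$
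on $\Gamma$. Here $\kappa(\gamma)$ is the residue symbol
$(x_\gamma/c_\gamma)$ if $c_\gamma\ne0$, and is $1$ otherwise. Hence
$j(\gamma,g)=\kappa(\gamma)\sigma(\gamma,g)$ satisfies
\begin{equation}\label{eq:cocycle}
 j(\gamma\gamma',g)=j(\gamma,\gamma'g)j(\gamma',g),
\end{equation}
and $j(\gamma,g)=1$ for $\gamma\in\Gamma_\infty$.

Fix a nonnegative $\phi_0\in C_c^\infty(K_S)$ of integral one. Let
$F\in C_c^\infty(0,\infty)$. If $g$ has bottom row $c(1,t)$ with
$c\in K_S^\times$, put
\[
 \phi(g)=\eta(c)F(|c|)\phi_0(t),
\]
and otherwise put $\phi(g)=0$. This function has compact support in
$\Gamma_\infty\backslash G$, so the series
\[
 E_F(g)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}
 j(\gamma,g)\chi(c_\gamma)\phi(\gamma g)
\]
is locally finite. Let $\gamma_1\in\Gamma$, and let $\ell$ be the first
column of $\gamma_1^{-1}$. By \eqref{eq:cocycle},
\begin{equation}\label{eq:translate}
 E_F(\gamma_1g)=\overline{j(\gamma_1,g)}
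 \sum_\gamma j(\gamma,g)\chi(v_\gamma\ell)\phi(\gamma g).
\end{equation}
In particular, $E_F$ transforms under $\Gamma_0(d)$ by a factor of modulus
one that is independent of $F$. Let $\|E_F\|$ be its $L^2$ norm on
$\Gamma_0(d)\backslash G$, for a fixed Haar measure on $G$.

\begin{lemma}\label{lem:norm}
Let $F(y)=(y\frac{\mathrm d}{\mathrm dy}+\nu_0)F_1(y/C)$, where $C>0$ and
$F_1$ is smooth and supported in $[1/2,2]$. Then
\[
 \|E_F\|\ll|d|^{1/2+\eps}(C+C^{1+\eps})\max_{i\le A}\|F_1^{(i)}\|_\infty.
\]
\end{lemma}
\begin{proof}
As $\gamma_1$ runs over $\Gamma_0(d)\backslash\Gamma$, the column $\ell$
runs over $\mathbb P^1(\OO/d)$. Put
\[
 J(v,v')=\sum_{\ell\in\mathbb P^1(\OO/d)}\chi(v\ell)\overline\chi(v'\ell).
\]
This sum is invariant under the right action of $\Gamma$ on the pair
$(v,v')$. Squaring \eqref{eq:translate}, summing over $\gamma_1$ and
unfolding gives
\begin{equation}\label{eq:unfold}
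 \|E_F\|^2=\int_{\Gamma_\infty\backslash G}\overline{\phi(g)}
 \sum_\gamma J\bigl(v_\gamma,(0,1)\bigr)j(\gamma,g)\phi(\gamma g)\dd g.
\end{equation}
The value $J((h,x),(0,1))$ is a product over $p\mid d$. The factor at $p$
is $\sum_{y\bmod p}\chi_p(hy+x)$. It equals $|p|\chi_p(x)$ if $p\mid h$.
If $p\nmid h$, it is $|p|-1$ or $0$, according as $\chi_p$ is principal or
not.

There are $\iota$ terms with $c_\gamma=0$. By Cauchy--Schwarz they
contribute
\[
 \ll|d|\int_0^\infty|F(y)|^2y\dd y,
\]
which is acceptable.

For the other terms write $v_\gamma=(h,x)$ with $h\in I$. Reducing $x$
modulo $h$ unfolds the integral over $n(K_S/\OO)$. Let $c'(1,t')$ and
$c(1,t)$ be the bottom rows of $g$ and $\gamma g$. Their determinant gives
$cc'(t'-t)=h$. In the coordinates $(c',t,t')$, Haar measure is a constant
multiple of $|t-t'|^{-2}\dd^\times c'\dd t\dd t'$, with the constant
independent of $h$. Moreover $\sigma(\gamma,g)=\langle c/c',c/h\rangle$.
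Up to this constant, these terms contribute
\[
 \sum_hb(h)\iint\frac{\phi_0(t)\phi_0(t')}{|t-t'|^2}
 \int_{K_S^\times/U^r}\eta(c/c')\langle c/c',c/h\rangle
 F(|c|)\overline{F(|c'|)}\dd^\times c'\dd t\dd t',
\]
where
\[
 b(h)=\sum_{x\bmod h}\leg xhJ\bigl((h,x),(0,1)\bigr).
\]
The natural map $K_S^\times/U^r\to\GG\times\mathbb R_{>0}$ is surjective
with compact kernel. By Mellin inversion, the innermost integral therefore
equals
\begin{equation}\label{eq:inner}
 \frac{\alpha(h,t'-t)}{2\pi i}\int_{(3)}\widetilde F(z)\,
 \overline{\widetilde F(\overline z)}\,|h|^{-z}|t-t'|^z\dd z,
\end{equation}
where $\alpha$ is a function on $\GG\times\GG$ depending only on $\eta$.

Expand $\alpha$ in characters $\eta'$ of its first variable. Since $b(h)$
depends only on the ideal $(h)$, the series $\sum_hb(h)\eta'(h)|h|^{-z}$
vanishes unless $\eta'$ is trivial on $U$. In that case it is $\iota$ times
an Euler product. The factor at $p\nmid d$ is
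\[
 1+\sum_{i\ge1}(1-|p|^{-1})|p|^{ri(1-z)}
 =\frac{1-|p|^{r-1-rz}}{1-|p|^{r-rz}}.
\]
At $p\mid d$, the coefficient of $|p|^{-iz}$ has modulus at most
$|p|^{i+1}$, so the factor is $O(|p|)$ for $\Re z\ge1+\eps$. The series is
thus $\zeta_S(rz-r)/\zeta_S(rz-r+1)$ times a function that is holomorphic
and $O(|d|^{1+\eps})$ in this half-plane.

The only possible pole is at $z=\nu_0$, and it is cancelled by
$\widetilde F(z)=(\nu_0-z)C^z\widetilde F_1(z)$. After summing
\eqref{eq:inner} over $h$, we move the contour to $\Re z=1+\eps$. The
function $|t-t'|^{\eps-1}$ is locally integrable on $K_S^2$. We obtain the
bound $|d|^{1+\eps}C^{2+2\eps}\max_{i\le A}\|F_1^{(i)}\|_\infty^2$ for
these terms.
\end{proof}

\subsection{Bessel's inequality}
\begin{lemma}\label{lem:bessel}
Proposition~\ref{prop:mean} holds with $|\nu|^A|d|^\eps(M+|d|)$ on the
right side.
\end{lemma}
\begin{proof}
Choose $y_1\in K_S^{\times r}$ with $|y_1|^2=1/M$. By \eqref{eq:compact},
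each $m\in I$ with $|m|\le M$ has a representative with
$my_1^2\in\mathcal C$. We use these representatives.

We now make some choices independent of $M$ and $d$. Let $\mathcal T$ be a
bounded fundamental domain for $K_S/\OO$. Let
$\mathcal Y\subset K_S^{\times r}$ be a compact neighbourhood of $1$ on which
$1/2\le|y|\le2$. Take the support of $\phi_0$ so close to $0$ that
\begin{equation}\label{eq:small}
 |\ee(xy^2t)-1|\le\tfrac14\qquad
 (x\in\mathcal C,\ y\in\mathcal Y,\ t\in\operatorname{supp}\phi_0).
\end{equation}
Let $\mathcal Z$ be a compact neighbourhood of $0$ in $K_S$ such that
$1-tz\in\mathcal Y$ for $t\in\operatorname{supp}\phi_0$ and
$z\in\mathcal Z$. Put
\[
 \mathfrak S=\{n(t)a(y)\overline n(z):
 t\in\mathcal T,\ y\in y_1\mathcal Y,\ z\in\mathcal Z\}.
\]
In these coordinates Haar measure is $|y|^{-2}\dd t\dd^\times y\dd z$.

Suppose that $g=n(t)a(y)\overline n(z)$ and $\gamma g$ lie in $\mathfrak S$,
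with $\gamma\in\Gamma_0(d)$. Comparing bottom rows shows that
$c_\gamma y_1^2$ and $c_\gamma t+x_\gamma$ lie in a fixed compact set. Since
$d\mid c_\gamma$, \eqref{eq:count} leaves $O(1+M/|d|)$ values of $c_\gamma$.
Each allows $O(1)$ values of $x_\gamma$. The bottom row then determines
$\gamma$, because $\mathcal T$ is a fundamental domain. Hence
\begin{equation}\label{eq:siegel}
 \int_{\mathfrak S}|E_F(g)|^2\dd g\ll\Bigl(1+\frac M{|d|}\Bigr)\|E_F\|^2.
\end{equation}

Take a smooth partition of unity $\sum_{i\in\mathbb Z}\varpi(y/2^i)=1$ with
$\varpi$ supported in $[1/2,2]$. Put $y_0=M^{-1/2}/8$ and
\[
 F_{i,\nu}(y)=\Bigl(y\frac{\mathrm d}{\mathrm dy}+\nu_0\Bigr)
 \bigl(y^{-\nu}\varpi(y/2^i)\bigr),\qquad
 E^*(g,\nu)=\sum_{2^i\ge y_0}E_{F_{i,\nu}}(g).
\]
Apply Lemma~\ref{lem:norm}, with $\eps/2$ in place of $\eps$, and
\eqref{eq:siegel}. They show that $E^*$ converges in $L^2(\mathfrak S)$ and
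is holomorphic for $\Re\nu>1$. For $1+\eps\le\Re\nu\le3$ they give
\begin{equation}\label{eq:Estar}
 \int_{\mathfrak S}|E^*(g,\nu)|^2\dd g
 \ll|\nu|^A|d|^\eps(M+|d|)M^{\Re\nu-1}.
\end{equation}

We next compute the Fourier coefficients of $E^*$. Let
$g=n(t)a(y)\overline n(z)\in\mathfrak S$. If $c_\gamma=0$, then
$\phi(\gamma g)=0$ by the choice of $\mathcal Z$. If $v_\gamma=(c,x)$ with
$c\ne0$, the bottom row of $\gamma g$ is
\[
 cy(1+Tz,T),\qquad T=(t+x/c)y^{-2}.
\]
This term can be nonzero only when $T'=T/(1+Tz)$ lies in
$\operatorname{supp}\phi_0$. Then $1+Tz=(1-T'z)^{-1}$ is an $r$-th power,
so $\sigma(\gamma,g)=1$. Also $|cy(1+Tz)|\ge2y_0$, and on $[2y_0,\infty)$ the
functions $F_{i,\nu}(Y)$ with $2^i\ge y_0$ add up to $(\nu_0-\nu)Y^{-\nu}$.
For $\Re\nu>2$ the series converges absolutely, and unfolding the sum over
$x$ gives
\begin{equation}\label{eq:fourier}
 |y|^{\nu-2}\int_{\mathcal T}E^*(g,\nu)\ee(-mt)\dd t
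 =-\psi^*(m,\chi\eta,\nu)\,\mathcal W(my^2,z,\nu),
\end{equation}
where
\[
 \mathcal W(x,z,\nu)=\int_{K_S}\phi_0(T')|1-T'z|^{\nu-2}
 \ee\Bigl(\frac{-xT'}{1-T'z}\Bigr)\dd T'.
\]

By \eqref{eq:small}, $\Re\mathcal W(my^2,0,\nu)\ge3/4$. Let
$\mathcal Z_\nu\subset\mathcal Z$ consist of those $z$ whose finite
components lie in a sufficiently small fixed open subgroup, and whose
archimedean components are at most a small multiple of $1/|\nu|$. On this
set $\Re\mathcal W(my^2,z,\nu)\ge1/2$, and its volume is $\gg|\nu|^{-A}$.

Fix $\nu_1$ with $1<\Re\nu_1\le3$, and integrate \eqref{eq:fourier} over
$y_1\mathcal Y\times\mathcal Z_{\nu_1}$. This expresses $\psi^*$ as a function
holomorphic in $\Re\nu>1$, divided by an entire function that does not
vanish at $\nu_1$. As $\nu_1$ is arbitrary, $\psi^*$ is holomorphic for
$\Re\nu>1$, and \eqref{eq:fourier} continues to hold there for almost all
$(y,z)$.

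Finally, apply Bessel's inequality in $t$ and integrate over
$y_1\mathcal Y\times\mathcal Z_\nu$. Since
$|y|^{2-2\Re\nu}\asymp M^{\Re\nu-1}$, we get
\[
 |\nu|^{-A}M^{\Re\nu-1}\sum_{|m|\le M}|\psi^*(m,\chi\eta,\nu)|^2
 \ll\int_{\mathfrak S}|E^*(g,\nu)|^2\dd g.
\]
The lemma follows from \eqref{eq:Estar}.
\end{proof}

\subsection{Amplification}
\begin{proof}[Proof of Proposition~\ref{prop:mean}]
Let $p\nmid md$, and put $\eta_p=\eta\langle\cdot,p\rangle$ and
$y=|p|^{r-r\nu}$. Let $\psi_1$ and $\psi_2$ be the series
$\psi(m,\chi\eta,\nu)$ and $\psi(mp^{r-2},\chi\eta_p,\nu)$ restricted to
$p\nmid c$. Separate the power of $p$ in $c$, and use \eqref{eq:rec},
\eqref{eq:mult} and the values at prime powers. For $\Re\nu>2$ we obtain
\begin{align*}
 \psi(m,\chi\eta,\nu)&=\psi_1+\lambda\psi_2,\\
 \psi(mp^r,\chi\eta,\nu)&=\bigl(1+(1-|p|^{-1})y\bigr)\psi_1+y\lambda\psi_2,\\
 \psi(mp^{r-2},\chi\eta_p,\nu)&=\lambda'\psi_1+\psi_2,
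\end{align*}
where
\[
 \lambda=g(m,p)\chi\eta(p)|p|^{-\nu},\qquad
 \lambda'=g(mp^{r-2},p^{r-1})\chi\eta_p(p^{r-1})|p|^{-(r-1)\nu}.
\]
Suppose that $\Re\nu\ge1+\eps$ and that $|p|$ is large in terms of $\eps$.
Then $|\lambda|,|\lambda'|\le1$ and $|y|\le1/4$. The last two equations have
determinant of modulus at least $1/2$. Solving them and continuing
analytically gives
\begin{equation}\label{eq:amplify}
 |\psi^*(m,\chi\eta,\nu)|^2\ll
 |\psi^*(mp^r,\chi\eta,\nu)|^2+|\psi^*(mp^{r-2},\chi\eta_p,\nu)|^2.
\end{equation}

Put $P=(|d|/M)^{1/r}$. If $P\ll|d|^\eps$, the proposition follows from
Lemma~\ref{lem:bessel}. Otherwise, for each $|m|\le M$, there are
$\gg P/\log P$ primes $p\nmid md$ with $P\le|p|\le2P$. Sum
\eqref{eq:amplify} over $m$ and over these primes. Each index on the right
has norm $O(|d|)$ and occurs $O(\log|d|)$ times, and $\eta_p$ lies in a fixed
finite group. Lemma~\ref{lem:bessel} bounds the right side by
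$|\nu|^A|d|^{1+\eps}$. Dividing by $P/\log P$ completes the proof.
\end{proof}

\section{The double Dirichlet series and its main residue}\label{sec:double}
\subsection{The generating function}
For $\Re s>1$ and $\Re w>1$ put
\[
 Z_k(s,w)=\sum_{a\ k\text{-free}}\Phi(a)L(s,a)|a|^{-w},\qquad
 H_k(s,w)=Q(s,w)Z_k(s,w),
\]
where
\[
 Q(s,w)=(s-1)(w-1)(s+w-\nu_0).
\]
From now on, either $k=2$, $r\ge4$ and $\theta=\theta_r$, or $3\le k\le r$
and $\theta=1/2$. We prove the following result in
Sections~\ref{sec:mobius} and~\ref{sec:bounds}.

\begin{proposition}\label{prop:cont}
The function $H_k$ extends holomorphically to the region
\[
 \Re w>\theta,\qquad\Re(s+w)>\theta+\tfrac12.
\]
It has polynomial growth in $\Im w$, locally uniformly in $s$ and $\Re w$.
\end{proposition}

\subsection{Residue at \texorpdfstring{$w=1$}{w=1}}
Expand $\Phi$ in characters $\xi\in\widehat\GG$, and take $\Re s$ large. The
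sum over $k$-free $a$ of $\xi(a)(a/n)|a|^{-w}$ is either zero or
$\iota L(w,\omega)/L(kw,\omega^k)$. Here $\omega$ is the Hecke character
$a\mapsto\xi(a)(a/n)$, and the Euler factors at $S$ and $n$ are omitted. By
the approximation theorem, $\omega$ is principal exactly when $\xi=1$ and
$(n)$ is the $r$-th power of an ideal. Therefore
\[
 \Res_{w=1}Z_k(s,w)=\iota\Phi_0\frac{\Res_{w=1}\zeta_S(w)}{\zeta_S(k)}
 \sum_{(n)}|n|^{-rs}\prod_{p\mid n}\frac{1-|p|^{-1}}{1-|p|^{-k}}=C_k(s),
\]
where the sum is over ideals. Proposition~\ref{prop:cont} and the identity
theorem then give
\begin{equation}\label{eq:main-residue}
 H_k(s,1)=(s-1)\bigl(s-\tfrac1r\bigr)C_k(s)\qquad
 \bigl(\Re s>\theta-\tfrac12\bigr).
\end{equation}

\section{M\"obius inversion and the functional equation}\label{sec:mobius}
\subsection{Reduction to smooth sums}
By linearity we may take $\Phi=\xi\in\widehat\GG$. Let $V$ be smooth and
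supported in $[1,2]$. Put $V_s=Q(s,-x\frac{\mathrm d}{\mathrm dx})V$, so that
$\widetilde V_s(w)=Q(s,w)\widetilde V(w)$. The finite sum
\[
 \mathcal S(X)=\sum_{a\ k\text{-free}}\xi(a)L(s,a)V_s(|a|/X)
\]
is entire in $s$ and vanishes for $X<1/2$. We shall prove that
\begin{equation}\label{eq:goal}
 \mathcal S(X)\ll X^{\theta+\beta+\eps}\max_{i\le A}\|V^{(i)}\|_\infty,
 \qquad\beta=\max\bigl(0,\tfrac12-\Re s\bigr),
\end{equation}
uniformly for $s$ in a compact set.

This implies Proposition~\ref{prop:cont}. Indeed,
\[
 \int_0^\infty\mathcal S(X)X^{-w}\frac{\mathrm dX}X=\widetilde V(w)H_k(s,w),
\]
and by \eqref{eq:goal} the integral converges locally uniformly in the stated
region. At a point with $\Im w=T$, take $V(x)=V_0(x)x^{-iT}$ with a fixed
nonzero $V_0\ge0$. Then $\widetilde V(w)=\widetilde V_0(\Re w)>0$, which gives
both the holomorphy and the polynomial growth.

In what follows $X$ is large, and we omit the factor
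$\max_{i\le A}\|V^{(i)}\|_\infty$ from all bounds. We call a quantity
negligible if it is $O(X^{-10})$.

\subsection{The principal and dual sums}
M\"obius inversion gives $\mathcal S(X)=\sum_d\mu(d)\mathcal S_d(s)$, where
\[
 \mathcal S_d(u)=\sum_f\xi(fd^k)L(u,fd^k)V_u(|fd^k|/X).
\]
Here $f$ is unrestricted and $|d|^k\le2X$. We split $d$ into dyadic ranges
$D\le|d|<2D$, written $d\sim D$. For each range we shall choose a parameter
$N$ such that
\begin{equation}\label{eq:NM}
 X^{-3\eps}\le N\le X,\qquad M:=\frac X{ND^{k-1}}\ge1.
\end{equation}

The function $\mathcal S_d(u)$ is entire, with polynomial growth in vertical
strips. Cauchy's theorem gives $\mathcal S_d(s)=\mathcal P_d-\mathcal D_d$.
Here $\mathcal P_d$ and $\mathcal D_d$ are the values of
\[
 \frac1{2\pi i}\int\mathcal S_d(u)N^{u-s}e^{(u-s)^2}\frac{\mathrm du}{u-s}
\]
on a line $\Re u>\max(1,\Re s)$ and on a line $\Re u<\min(0,\Re s)$,
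respectively. Put
\[
 \Omega(u,w)=\frac{Q(u,w)\widetilde V(w)e^{(u-s)^2}}{(2\pi i)^2(u-s)}.
\]
This kernel decays rapidly in both imaginary directions.

For the principal sum, expand $L(u,fd^k)$ and use Mellin inversion. With
$\Lambda(w,n)=\sum_f\xi(f)(f/n)|f|^{-w}$, we obtain
\begin{equation}\label{eq:principal}
 \mathcal P_d=\frac{\xi(d^k)}\iota\sum_n\leg dn^k
 \iint\Omega(u,w)N^{u-s}|n|^{-u}\Bigl(\frac X{|d|^k}\Bigr)^w
 \Lambda(w,n)\dd u\dd w.
\end{equation}
The factor $w-1$ in $Q$ cancels the possible pole of $\Lambda$. In each term
we may therefore take any $\Re w$ and any $\Re u>\Re s$.

For the dual sum, write $f=qb$ with $q\mid d^\infty$ and $(b,d)=1$, and put
$a=qd^kb$. By \eqref{eq:rec}, $(a/n)=\langle a,n\rangle(n/a)$, and
$n\mapsto(n/a)$ is a character modulo $db$. The Chinese Remainder Theorem and
\eqref{eq:rec} give
\[
 \sum_{x\bmod db}\leg xa\ee\Bigl(\frac{mx}{db}\Bigr)
 =\langle d,b\rangle\chi_{d,q}(b)\,\tau_{d,q}(m)\,g(m,b),
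\]
where
\[
 \chi_{d,q}(b)=\leg b{qd^{k+1}},\qquad
 \tau_{d,q}(m)=\sum_{x\bmod d}\leg x{qd^k}\ee\Bigl(\frac{mx}d\Bigr).
\]
Note that $\chi_{d,q}$ is a character modulo $d$, so it imposes the condition
$(b,d)=1$.

Apply Lemma~\ref{lem:fe} with $c=db$ and the character
$\langle a,\cdot\rangle$ of $\GG$. Apart from norms and the three factors
$\chi_{d,q}$, $\tau_{d,q}$ and $g$, everything depends only on $u$ and on the
classes of $d,q,m,b$ in $\GG$. Expanding the dependence on $b$ in characters
gives
\begin{equation}\label{eq:dual}
 \mathcal D_d=\sum_{\eta\in\widehat\GG}\sum_{q\mid d^\infty}\sum_m
 \tau_{d,q}(m)\iint\Omega(u,w)c_\eta(u)
 \frac{N^{u-s}X^w|m|^{u-1}}{|qd^k|^w|d|^u}\,
 \psi(m,\chi_{d,q}\eta,u+w)\dd u\dd w.
\end{equation}
This converges absolutely when $\Re(u+w)=3$. The functions $c_\eta(u)$ depend
on the classes of $d,q,m$, so they belong to a fixed finite set. They are
holomorphic for $\Re u<1$, with polynomial growth. Since $V_u$ is supported in
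$[1,2]$, the identity \eqref{eq:dual} also holds with $\psi$ replaced by its
partial sum over $|b|\le2X/(|q|D^k)$.

\section{Bounds for the averages and analytic continuation}\label{sec:bounds}
\subsection{The principal sum}
\begin{lemma}\label{lem:second}
Let $n_2$ be squarefull, $N_1\ge1$ and $\Re w=1/2$. Then
\[
 \sumsf_{\substack{|n_1|\le N_1\\(n_1,n_2)=1}}|\Lambda(w,n_1n_2)|^2
 \ll|w|^AN_1^{1+\eps}|n_2|^{1/4+\eps}.
\]
\end{lemma}
\begin{proof}
For each nonzero term, let $\omega$ be the underlying primitive Hecke
character. Its conductor has norm $O(N_1|n_2|^{1/2})$, and the missing Euler
factors contribute $O(|n_2|^\eps)$. Put $Y=(2|w|)^A(N_1|n_2|^{1/2})^{1/2+\eps}$.
The approximate functional equation~\cite[Theorem~5.3]{IK}, followed by Mellin
inversion of its weight, gives
\[
 |L(w,\omega)|\ll1+Y^\eps\int_{\mathbb R}
 \Bigl|\sum_{N\mathfrak f\le Y}\omega(\mathfrak f)
 (N\mathfrak f)^{-w-\eps-it}\Bigr|e^{-|t|}\dd t.
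\]
Write $\mathfrak f=\mathfrak f_1\mathfrak f_2$, where $\mathfrak f_1$ is the
product of the primes that divide $\mathfrak f$ exactly once, lie outside $S$
and do not divide $n_2$. The sum of $(N\mathfrak f_2)^{-1/2}$ over the possible
$\mathfrak f_2$ is $O((Y|n_2|)^\eps)$. If $f_1$ generates $\mathfrak f_1\OO$,
then $\omega(\mathfrak f_1)=\xi(f_1)(f_1/n_2)(f_1/n_1)$. Minkowski's inequality
and Lemma~\ref{lem:ls} now bound the mean square by $Y^\eps\Delta(N_1,Y)$. This
is at most the stated bound.
\end{proof}

\begin{lemma}\label{lem:principal}
If $N\le X^{1-2\eps}(2D)^{-k}$, then $\mathcal P_d$ is negligible for
$d\sim D$. If $k=2$ and $N\ge1$, then
\[
 \sum_{d\sim D}\mu(d)\mathcal P_d\ll X^{1/2+\beta+\eps}
 \Bigl(\frac ND+N^{1/4}+\frac{N^{2/3}}{D^{1/3}}\Bigr)^{1/2}.
\]
\end{lemma}
\begin{proof}
In \eqref{eq:principal}, the terms with $|n|>NX^\eps$ are negligible, as we see
by taking $\Re w=2$ and $\Re u$ large. On $\Re w=-B<0$, Lemma~\ref{lem:fe} gives
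$\Lambda(w,n)\ll_B|w|^A|n|^{B+1}$. Under the first hypothesis, the remaining terms
satisfy $|n||d|^k\le X^{1-\eps}$. Taking $B$ large proves the first assertion.

For the second, take $\Re w=1/2$ and $\Re u=\max(1/2,\Re s)+\eps$ in the terms
with $|n|\le NX^\eps$. Their sum over $d\sim D$ is
\[
 \ll\frac{X^{1/2+\beta+\eps}}D\sup_{\Re w=1/2}|w|^{-A}
 \sum_{|n|\le NX^\eps}\frac{|\Lambda(w,n)|}{|n|^{1/2}}
 \Bigl|\sumsf_{d\sim D}\alpha_d\leg dn^2\Bigr|,
\]
where $\alpha_d=\mu(d)\xi(d^2)(D/|d|)^{2w}$ has modulus at most one. Write
$n=n_1n_2$ with $n_2$ squarefull and $n_1$ squarefree and coprime to $n_2$. Fix
$n_2$ and a dyadic range $|n_1|\asymp N_1\le NX^\eps/|n_2|$. By Cauchy--Schwarz
and Lemmas~\ref{lem:ls} and~\ref{lem:second}, this part of the sum over $n$ is
\[
 \ll|w|^AX^\eps|n_2|^{-1/2}\bigl(|n_2|^{1/4}D\,\Delta(N_1,D)\bigr)^{1/2}.
\]
We have $|n_2|^{1/4}\Delta(N_1,D)\ll X^\eps(N+DN^{1/4}+(ND)^{2/3})$, and the sum
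of $|n_2|^{-1/2}$ is $O(X^\eps)$. The assertion follows.
\end{proof}

\subsection{Two bounds for the dual sum}
\begin{lemma}\label{lem:dual}
We have
\begin{equation}\label{eq:dual1}
 \sumsf_{d\sim D}|\mathcal D_d|\ll X^{1/2+\beta+\eps}D^{1-k/2}
 \bigl(M+D^{1-1/r}M^{1/r}\bigr)^{1/2}.
\end{equation}
If $k=2$ and $r\ge4$, we also have
\begin{equation}\label{eq:dual2}
 \sumsf_{d\sim D}|\mathcal D_d|\ll X^{1/2+\beta+\eps}M^{1/2}
 \Bigl(1+\frac X{D^3}+\frac{X^{2/3}}{D^{5/3}}\Bigr)^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Put $\nu=u+w$ in \eqref{eq:dual}. The polynomial $Q$ contains the factor
$\nu-\nu_0$. By Proposition~\ref{prop:mean}, in each term we may move to
$\Re\nu=1+\eps$ and to any line $\Re u=u_0<\min(1/2,\Re s)$. On these lines,
\[
 \Bigl|\frac{N^{u-s}X^w|m|^{u-1}}{|qd^k|^w|d|^u}\Bigr|
 \ll\frac{X^{1/2+\eps}N^{1/2-\Re s}}{D^{(k+1)/2}|qm|^{1/2}}
 \Bigl(\frac M{|m|}\Bigr)^{1/2-u_0}.
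\]
Taking $-u_0$ large shows that the terms with $|m|>MX^\eps$ are negligible. For
the others take $u_0=\min(1/2,\Re s)-\eps$. By \eqref{eq:NM},
$N^{1/2-\Re s}M^{1/2-u_0}\ll X^{\beta+O(\eps)}$. Up to a negligible error, the
left side of \eqref{eq:dual1} is therefore
\begin{equation}\label{eq:reduced}
 \ll\frac{X^{1/2+\beta+\eps}}{D^{(k+1)/2}}\sup_{\eta,\nu}|\nu|^{-A}
 \sumsf_{d\sim D}\sum_{q\mid d^\infty}\sum_{|m|\le MX^\eps}
 \frac{|\tau_{d,q}(m)\,\psi^*(m,\chi_{d,q}\eta,\nu)|}{|qm|^{1/2}}.
\end{equation}

The modulus of $\tau_{d,q}(m)$ is a product over $p\mid d$. If
$r\nmid v_p(q)+k$, the factor at $p$ is at most $|p|^{1/2}$. Otherwise it is
$|p|-1$ or $1$, according as $p\mid m$ or not. Hence
$|\tau_{d,q}(m)|^2\le|d|\,|(d,m)|$, and
\[
 \sum_{|m|\le MX^\eps}\frac{|\tau_{d,q}(m)|^2}{|m|}\ll DX^\eps.
\]
Apply Cauchy--Schwarz in $m$ and then Proposition~\ref{prop:mean}. Since
$\sum_{q\mid d^\infty}|q|^{-1/2}\ll|d|^\eps$, we obtain \eqref{eq:dual1}.

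Now let $k=2$ and $r\ge4$, and put $B=2X/D^2$. By the remark after
\eqref{eq:dual}, the bound \eqref{eq:reduced} also holds with $\psi^*$ replaced
by the partial sum $\psi_{B/|q|}$ of $\psi$ over $|b|\le B/|q|$. If
$r\mid v_p(q)+2$, then $v_p(q)\ge2$. Thus
\[
 |\tau_{d,q}(m)|\le|d|^{1/2}|q|^{1/4}.
\]
Fix $m$ and $q$. Let $d_0$ be the radical of $q$, and write $d=d_0d_1$. Then
\[
 \chi_{d,q}(b)=\leg b{qd_0^3}\leg b{d_1}^3.
\]
Factor $b=b_0b_1$ as in \eqref{eq:gsize}. There are $O(X^\eps)$ values of $b_0$.
For each of them, the coefficient of $(b_1/d_1)^3$ in $\psi_{B/|q|}$ is supported
on squarefree $b_1$ and is at most $|b_1|^{-1/2}$. Apart from the factor
$(b_0/d_1)^3$, it is independent of $d_1$. Since $r\nmid3$, Cauchy--Schwarz and
Lemma~\ref{lem:ls} give
\[
 \sumsf_{d_1}|\psi_{B/|q|}|\ll X^\eps
 \Bigl(\frac D{|d_0|}\,\Delta\Bigl(\frac{2D}{|d_0|},\frac B{|q|}\Bigr)\Bigr)^{1/2}
 \ll\frac{X^\eps}{|d_0|}\bigl(D\,\Delta(D,B)\bigr)^{1/2}.
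\]
The series $\sum_q|q|^{-1/4}|d_0|^{-1}$ converges, and the sum over $m$
contributes $M^{1/2}X^\eps$. We arrive at
$X^{1/2+\beta+\eps}(M\Delta(D,B)/D)^{1/2}$, which is \eqref{eq:dual2}.
\end{proof}

\subsection{The choice of parameters}
\begin{proof}[Proof of \eqref{eq:goal} and Proposition~\ref{prop:cont}]
First take $N=X^{1-2\eps}(2D)^{-k}$, so that $M\asymp DX^{2\eps}$. The principal
sums are negligible, and \eqref{eq:dual1} gives
\begin{equation}\label{eq:smallD}
 \sum_{d\sim D}\mu(d)\mathcal S_d(s)\ll X^{1/2+\beta+\eps}D^{(3-k)/2}.
\end{equation}
This proves \eqref{eq:goal} for $k\ge3$.

Let $k=2$ and $r\ge4$. Write $D=X^\delta$, and put
\[
 \rho=\theta_r-\frac12=\frac{5r-3}{34r-9},\qquad\delta_0=\frac{10r}{34r-9}.
\]
Then $\rho>1/8$, $1/4<\delta_0<2/5$, and
\begin{equation}\label{eq:relations}
 1-3\rho=\frac{19}{10}\delta_0,\qquad 2\rho=\Bigl(1-\frac3{5r}\Bigr)\delta_0.
\end{equation}
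If $\delta\le2\rho$, then \eqref{eq:smallD} is sufficient. If $\delta>2\rho$,
choose
\[
 M=X^\alpha,\qquad N=X^{1-\delta-\alpha},\qquad
 \alpha=\max\bigl(0,\ 1-3\rho-\tfrac32\delta\bigr).
\]
This choice satisfies \eqref{eq:NM}. We check that the relevant expressions under
the square roots in Lemmas~\ref{lem:principal} and~\ref{lem:dual} are
$O(X^{2\rho})$.

We have $N\le X^{3\rho+\delta/2}$ and $N\le X$. The three terms in
Lemma~\ref{lem:principal} therefore have exponents at most $3\rho-\delta/2$,
$1/4$ and $2\rho$. None exceeds $2\rho$.

For $2\rho<\delta\le\delta_0$ we use \eqref{eq:dual1}. Its two exponents are
$\alpha$ and $(1-1/r)\delta+\alpha/r$. The first is at most $1-6\rho<2\rho$. The
second increases with $\delta$. At $\delta=\delta_0$ we have
$\alpha=2\delta_0/5$, so its value there is $2\rho$ by \eqref{eq:relations}.

For $\delta\ge\delta_0$ we use \eqref{eq:dual2}. The exponent
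\[
 \alpha+\max\bigl(0,\ 1-3\delta,\ \tfrac23-\tfrac53\delta\bigr)
\]
is nonincreasing in $\delta$. At $\delta=\delta_0$ it equals
$\frac23-\frac{19}{15}\delta_0=2\rho$.

Summing over the $O(\log X)$ values of $D$ proves \eqref{eq:goal}.
\end{proof}

\section{The secondary residue}\label{sec:residue}
Assume that $\theta<1/2+1/r$. This always holds for $k\ge3$. For $k=2$ it is
equivalent to $5r^2-37r+9<0$, that is, to $r\le7$. The line $s+w=\nu_0$ then lies
in the region of Proposition~\ref{prop:cont} as long as $\Re s<\nu_0-\theta$. In
this half-plane, which contains the critical line, define
\begin{equation}\label{eq:R}
 R_k(s)=\frac{H_k(s,\nu_0-s)}{(s-1)(\frac1r-s)}.
\end{equation}
For $s\ne1/r$ this is the residue of $Z_k(s,w)$ at $w=\nu_0-s$.

\begin{proposition}\label{prop:nonzero}
If $\Phi_0\ne0$, then $R_k$ has a simple pole at $s=1/r$, and
\[
 \Res_{s=1/r}R_k(s)=-\Res_{s=1/r}C_k(s).
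\]
In particular, the zeros of $R_k$ on the critical line form a discrete set.
\end{proposition}
\begin{proof}
The lines $w=1$ and $s+w=\nu_0$ meet at $(1/r,1)$, where $H_k$ is holomorphic. By
\eqref{eq:main-residue},
\[
 H_k\bigl(\tfrac1r,1\bigr)=\bigl(\tfrac1r-1\bigr)\Res_{s=1/r}C_k(s).
\]
This is nonzero. Indeed, $\zeta_S(rs)$ has a simple pole at $s=1/r$, and the
product in \eqref{eq:C} converges absolutely there with positive factors.
Substitution in \eqref{eq:R} gives the residue. Thus $R_k$ is meromorphic and not
identically zero.
\end{proof}

For $r=3$, the cancellation of the two poles at $s=1/r$ corresponds to the
cancellation found in~\cite{DM,Ham}.

\section{Proof of Theorems~\ref{main} and~\ref{kfree} and Corollary~\ref{quartic}}\label{sec:proof}
\subsection{The first moment}
\begin{proof}[Proof of Theorems~\ref{main} and~\ref{kfree}]
Let $\Re s=1/2$. By the convexity bound for $L(s,a)$, the series $Z_k(s,w)$
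converges absolutely on $\Re w=2$. Hence
\[
 \mathcal M_k(s;X)=\frac1{2\pi i}\int_{(2)}
 \frac{H_k(s,w)}{Q(s,w)}\widetilde W(w)X^w\dd w.
\]
By Proposition~\ref{prop:cont}, we may move the contour to $\Re w=\theta+\eps$
for small $\eps$. The new integral is $O(X^{\theta+\eps})$. By
\eqref{eq:main-residue}, the pole at $w=1$ contributes $C_k(s)\widetilde W(1)X$.

The only other possible pole is at $w=\nu_0-s$, and its real part is $1/2+1/r$.
It is crossed when $k\ge3$, and when $k=2$ and $r\le7$. It then contributes
$R_k(s)\widetilde W(\nu_0-s)X^{\nu_0-s}$. When $k=2$ and $r\ge8$ it lies to the
left of the new contour.
\end{proof}

\subsection{Quartic characters over \texorpdfstring{$\mathbb Q(i)$}{Q(i)}}
\begin{proof}[Proof of Corollary~\ref{quartic}]
Take $K=\mathbb Q(i)$, $r=4$ and $S=\{\infty,1+i\}$. Let $\Phi$ be the indicator
of the image in $\GG$ of the local units congruent to $1$ modulo $(1+i)^3$. The
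group $\GG$ is the direct product of this subgroup and $U/U^4$. Thus $\Phi$
selects the primary generator of each ideal, and $\iota\Phi_0=1$.

We have $\Res_{w=1}\zeta_S(w)=\pi/8$. At $s=1/2$ the two factors $\zeta_S(2)$ in
\eqref{eq:C} cancel, so $C_2(1/2)=C$. The corollary is now the case $s=1/2$ of
Theorem~\ref{main}, with $R=R_2(1/2)$ and $\theta_4=161/254$.
\end{proof}

\end{document}
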